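\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{A Short Proof of the Damanik--Remling Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik and Remling showed that the negative eigenvalues of $-d^2/dx^2\pm V(x)$ control a
decomposition $V=W'+Q$ on a system of geometrically growing intervals. We give a short proof
of their theorem, constants included. The intervals and the decomposition are both read off
from one local length scale.
\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a real-valued, locally integrable function on $\R$. This note concerns the two
Schr\"odinger operators
\[
H_{\pm}=-\frac{d^2}{dx^2}\pm V(x)
\]
on $L_2(\R)$ and the following question: \textit{How large can $V$ be if neither operator binds
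strongly?} The standing hypothesis is
\begin{equation}
\inf\sigma(H_{\pm})>-\infty,\qquad \sigma_{\rm ess}(H_{\pm})\subset[0,\infty).
\tag{$\Sigma_{\rm ess}$}
\end{equation}
We write $-E_1\le -E_2\le\cdots$ for the negative eigenvalues of $H_+\oplus H_-$, counted with
multiplicity. If there are infinitely many, then $E_n\to0$.

The case of finitely many eigenvalues was studied by Damanik and Killip \cite{DK}. In general,
an answer is given by the principal theorem of Damanik and Remling \cite[Theorem~2.1]{DR}. One can
write $V=W'+Q$ and cut the line into intervals $J$ on which $\int_J W^2$ and $\int_J|Q|$ are
$O(1/|J|)$. The intervals come in families. The $n$th family has a central interval of length at
least $4E_n^{-1/2}$, and its lengths grow geometrically away from the center. The exact statement
is Theorem~\ref{TWQ} below. The results of \cite{DR} on the absolutely continuous spectrum and on
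the dimension of the singular spectrum rest on it.

The proof in \cite{DR} obtains local decompositions from Riccati equations, as in \cite{DK}, and
finds the intervals by repeatedly localizing a ground state. It uses five lemmas and an induction
with four cases, in the course of which earlier intervals are modified and different $W$'s are
matched. Safronov \cite[Sect.~2]{Saf} proves a multidimensional version of the global
integrability statement for bounded $V$. He also uses Riccati equations and an induction with four
cases, and he glues with a partition of unity. We know of no other proof of the full theorem.

Our proof is based on a single function. Let $r(x)$ be the radius of the largest interval about
$x$ on which $\pm V\le -3\,d^2/dx^2$ in the sense of quadratic forms. Below this scale, a primitive
$U$ of $V$ is close to its mean. Above it, $H_+$ or $H_-$ has a bound state. We take the centers of
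the families at successive minima of $r$, and we get $W$ by subtracting from $U$ a linear
interpolation of its local means. No solution of the Schr\"odinger equation appears, no interval is
changed after it has been chosen, and nothing has to be matched. The only outside tools are the
min-max principle and Wirtinger's inequality.

The ingredients have the following sources. The function $r$ is a variant of Otelbaev's function
\cite{Ot} and of the critical radius used by Shen \cite{Sh}. For potentials of one sign, Fulsche,
Nursultanov, and Rozenblum \cite{FNR} estimate the negative eigenvalues from both sides by
Otelbaev's function; see also \cite{NR}. Passing from a two-sided form bound to an $L_2$ bound on
a primitive by polarization is an idea of Maz'ya and Verbitsky \cite{MV1}. At a fixed length scale,
the resulting decomposition is in \cite[Theorem~III]{MV2}; compare also \cite{HM}. Our covering
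argument is of Vitali--Whitney type. From \cite{DR} we keep the ideas of treating the deepest wells
first, of surrounding them by doubling intervals, and of counting eigenvalues on disjoint
intervals. No result of these papers is used in the proof.

Section~2 contains the theorem, its proof, and the passage to the half line. In Section~3 we note
that the same intervals give the inverse Lieb--Thirring inequalities of \cite{DR}.

\section{Estimating $V$ by a Local Length Scale}
We exclude the case $V=0$ a.e., in which there are no eigenvalues and $W=Q=0$ will do.

\begin{Theorem}[Damanik--Remling \cite{DR}]
\label{TWQ}
Under {\rm (}$\Sigma_{\rm ess}${\rm )}, one can write $V=W'+Q$ and cover $\R$ by intervals
$J_n^{(k)}$ with disjoint interiors so that the following statements hold, where
$\ell_n=|J_n^{(0)}|$.

{\rm a)} $W$ is locally absolutely continuous, and $\sum E_n^{1/2}<\infty$ implies that
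$W\in L_2(\R)$, $Q\in L_1(\R)$.

{\rm b)} The index $n$ runs through $\N$ or an initial segment of $\N$, and $k$ runs through the
integers with $-N_n-1<k<N_n'+1$, where $N_n,N_n'\in\N_0\cup\{\infty\}$. The interval $J_n^{(k+1)}$
is the right neighbor of $J_n^{(k)}$, and
\[
2^{|k|-4}\ell_n\le \bigl|J_n^{(k)}\bigr|\le 2^{|k|-2}\ell_n\qquad(k\ne0).
\]
At most one $N_n$ and at most one $N_n'$ is infinite.

{\rm c)} Every $J=J_n^{(k)}$ satisfies
\[
\int_J W^2\le\frac{10^3}{|J|},\qquad \int_J|Q|\le\frac{10^3}{|J|}.
\]

{\rm d)} For every $n$ that occurs, $E_n$ exists and $\ell_n\ge4E_n^{-1/2}$.
\end{Theorem}

Two conventions that are tacit in \cite{DR} have been spelled out. The upper bound in b) cannot
apply to $k=0$, and d) allows only finitely many families if there are finitely many eigenvalues.
If there are infinitely many eigenvalues, every $n\in\N$ can be made to occur, as we explain after
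the proof.

We first introduce the length scale. A \textit{test function} on a bounded interval $I$ is a
real-valued function in the Sobolev space $H^1(\R)$ that vanishes outside $I$. Let $r(x)$ be the
supremum of those $s>0$ for which
\begin{equation}
\label{form}
\left|\int V\varphi^2\right|\le3\int\varphi'^2
\quad\text{for all test functions $\varphi$ on $(x-s,x+s)$.}
\end{equation}
Test functions on $I$ obey $\|\varphi\|_\infty^2\le|I|\int\varphi'^2$. Hence \eqref{form} holds for
small $s$, so $r(x)>0$. By the same bound, both sides of \eqref{form} are continuous in the $H^1$
norm, so by density \eqref{form} holds for every finite $s\le r(x)$. Since the inequality passes to
subintervals,
\begin{equation}
\label{lip}
r(y)\ge r(x)-|x-y|.
\end{equation}

We need two lemmas, one for scales below $r$ and one for scales above $r$. Put $U(x)=\int_0^xV$,
and denote the mean of $U$ over an interval $B$ by $U_B$.

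\begin{Lemma}
\label{Losc}
Let $0<s\le r(x)$ be finite, and let $B=[x-s/2,x+s/2]$. Then
\[
\int_B(U-U_B)^2\le\frac{36}{s}.
\]
\end{Lemma}
\begin{proof}
Call the integral $A$. As $U-U_B$ has mean zero on $B$, there is a test function $\varphi$ on $B$
with $\varphi'=U-U_B$ there. Then $\int\varphi'^2=A$, and integrating by parts gives
$\int V\varphi=-A$. Let $\psi$ be the continuous function that is $1$ on $B$, $0$ outside
$(x-s,x+s)$, and linear in between. We have $\varphi\psi=\varphi$, $\varphi'\psi'=0$, and
$\int\psi'^2=4/s$. So \eqref{form} yields
\[
12A=\int V(\varphi-3\psi)^2-\int V(\varphi+3\psi)^2\le6\left(A+\frac{36}{s}\right).\qedhere
\]
\end{proof}

If $r(x)=\infty$ for some $x$, then letting $s\to\infty$ shows that $U$ is constant on every
bounded interval, so $V=0$. Thus $r$ is finite, and by \eqref{lip} it is continuous.

\begin{Lemma}
\label{Lcount}
Suppose that $x_1,\ldots,x_n$ satisfy $r(x_i)\le R$ for all $i$ and $|x_i-x_j|\ge3r(x_i)$ for all
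$i\ne j$. Then $E_n$ exists, and $E_n\ge4/R^2$.
\end{Lemma}
\begin{proof}
Let $I_i$ be the interval with center $x_i$ and length $\pi r(x_i)/\sqrt2$. Because
$2<\pi/\sqrt2<3$, the $I_i$ are disjoint and \eqref{form} fails on each of them. So there are a test
function $\varphi_i$ on $I_i$ and a choice of sign for which
\[
\int\left(\varphi_i'^2\pm V\varphi_i^2\right)<-2\int\varphi_i'^2
\le-\frac{2\pi^2}{|I_i|^2}\int\varphi_i^2\le-\frac4{R^2}\int\varphi_i^2 .
\]
The middle step is Wirtinger's inequality. Place each $\varphi_i$ in the summand of
$L_2(\R)\oplus L_2(\R)$ that corresponds to its sign. The supports are disjoint, so these vectors span
an $n$-dimensional space on which the quadratic form of $H_+\oplus H_-$ is at most
$-4R^{-2}\|\cdot\|^2$. By the min-max principle \cite[Theorem~XIII.2]{RS} and ($\Sigma_{\rm ess}$),
there are at least $n$ eigenvalues $\le-4/R^2$.
\end{proof}

It follows that each set $\{x:r(x)\le R\}$ is bounded. Otherwise it would contain infinitely many
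points at mutual distances $\ge3R$, and then $E_n\ge4/R^2$ for all $n\in\N$, contrary to
($\Sigma_{\rm ess}$). Therefore $r$ has a minimum on every non-empty closed set.

\begin{proof}[Proof of Theorem~\ref{TWQ}]
The first two steps produce intervals that satisfy b), d), and
\begin{equation}
\label{key}
r(x)\ge|J|/3\qquad\text{for all }x\in J=J_n^{(k)}.
\end{equation}
The third step derives c) from \eqref{key} alone, and a) then follows by summation.

\smallskip
\textit{Step 1: The centers.} Put $F_1=\R$. As long as the closed set $F_n$ is not empty, let $x_n$
minimize $r$ on $F_n$, and put
\[
r_n=r(x_n),\qquad F_{n+1}=\{x\in F_n:|x-x_n|\ge3r(x)\}.
\]
Then $r_1\le r_2\le\cdots$, and
\begin{equation}
\label{sep}
|x_n-x_m|\ge3\max\{r_n,r_m\}\qquad(m\ne n).
\end{equation}
So Lemma~\ref{Lcount} gives
\begin{equation}
\label{rn}
r_n\ge2E_n^{-1/2}.
\end{equation}
Thus either some $F_n$ is empty or $\min_{F_n}r\to\infty$. In both cases, every $x\in\R$ belongs to
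$F_m\setminus F_{m+1}$ for some $m$, and for this $m$,
\begin{equation}
\label{exit}
r(x)\ge r_m,\qquad r(x)>|x-x_m|/3 .
\end{equation}

\smallskip
\textit{Step 2: The intervals.} By \eqref{sep}, the centers do not accumulate. Cut $\R$ at the
midpoints between neighboring centers, and let $C_n$ be the closed piece that contains $x_n$. Again
by \eqref{sep}, $C_n$ extends at least $3r_n/2$ to each side of $x_n$. Put
\[
J_n^{(0)}=[x_n-r_n,x_n+r_n].
\]
Then $\ell_n=2r_n$, and \eqref{rn} is assertion d).

The part of $C_n$ to the right of $J_n^{(0)}$ has length $D\ge r_n/2$. Suppose that $D<\infty$. The
numbers $D/(2^N-1)$, $N=1,2,\ldots$, start at $D$ and tend to zero, and each is at least one third
of its predecessor. So we can choose $N$ with
\[
\rho:=D/(2^N-1)\in[r_n/3,r_n].
\]
If $D=\infty$, take $N=\infty$ and $\rho=r_n$. Put $N_n'=N$, and divide this part of $C_n$ into
consecutive closed intervals $J_n^{(1)},J_n^{(2)},\ldots$ of lengths $\rho,2\rho,4\rho,\ldots$;
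exactly $N$ of them fill it. Treat the left part in the same way, with negative $k$. Since
$\ell_n/6\le\rho\le\ell_n/2$, and since at most one $C_n$ is unbounded in each direction, b) holds.
Note also that for $k\ne0$,
\begin{equation}
\label{dist}
\operatorname{dist}\bigl(x_n,J_n^{(k)}\bigr)=r_n+(2^{|k|-1}-1)\rho\ge\bigl|J_n^{(k)}\bigr| .
\end{equation}

To check \eqref{key}, let $x\in J=J_n^{(k)}$, and take $m$ as in \eqref{exit}. If $k\ne0$, then
$|x-x_m|\ge|x-x_n|\ge|J|$, by $x\in C_n$ and \eqref{dist}. If $k=0$, then either $m=n$ and
$r_m=|J|/2$, or $|x-x_m|\ge3r_n-r_n=|J|$ by \eqref{sep}. So \eqref{exit} always gives \eqref{key}.

\smallskip
\textit{Step 3: The decomposition.} For $t\in\R$, put
\[
B(t)=[t-r(t)/2,\,t+r(t)/2],\qquad a(t)=U_{B(t)}.
\]
Divide each $J_n^{(k)}$ into six equal parts, and call the endpoints of these parts \textit{nodes}.
The lengths $|J_n^{(k)}|$ are bounded below, so the nodes do not accumulate. Let $P$ be the
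continuous function that equals $a(t)$ at each node $t$ and is linear between consecutive nodes.
Define
\[
W=U-P,\qquad Q=P'.
\]
Then $W$ is locally absolutely continuous, and $V=W'+Q$.

Fix $J=J_n^{(k)}$, with nodes $t_0<\cdots<t_6$ and spacing $h=|J|/6$. By \eqref{key},
$r(t_j)\ge2h$. Hence $B(t_j)\supset[t_j-h,t_j+h]$, and Lemma~\ref{Losc} with $s=r(t_j)$ shows that
\begin{equation}
\label{node}
\int_{t_j-h}^{t_j+h}(U-a(t_j))^2\le\frac{18}{h}\qquad(j=0,\ldots,6).
\end{equation}
On $[t_{j-1},t_j]$, the values of $P$ lie between $a(t_{j-1})$ and $a(t_j)$, so
\[
W^2\le(U-a(t_{j-1}))^2+(U-a(t_j))^2
\]
there. Moreover, \eqref{node} and the triangle inequality in $L_2(t_{j-1},t_j)$ give
\[
\int_{t_{j-1}}^{t_j}|Q|=|a(t_j)-a(t_{j-1})|\le\frac{2}{\sqrt h}\sqrt{\frac{18}{h}}<\frac9h .
\]
Summing over the six parts, we obtain c):
\[
\int_JW^2\le7\cdot\frac{18}{h}=\frac{756}{|J|},\qquad
\int_J|Q|\le6\cdot\frac9h=\frac{324}{|J|}.
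\]

Finally, b) and d) give $|J_n^{(k)}|\ge2^{|k|-2}E_n^{-1/2}$ for all $k$. Thus, for every $p>0$,
\begin{equation}
\label{sum}
\sum_{n,k}\bigl|J_n^{(k)}\bigr|^{-2p}\le C_p\sum_nE_n^p,\qquad
C_p=\sum_{k\in\mathbb Z}4^{-p(|k|-2)}<\infty .
\end{equation}
The case $p=1/2$, together with c), completes the proof of a).
\end{proof}

Step 1 may stop with finitely many centers $x_1,\ldots,x_M$ although there are infinitely many
eigenvalues. If one wants a family for every $n\in\N$ nevertheless, let $x_*$ be the rightmost
center. By \eqref{exit}, the bound \eqref{key} holds for any interval $J$ to the right of $x_*$ with
$|J|\le\operatorname{dist}(x_*,J)$. For $n=M+1,M+2,\ldots$ in turn, end the rightmost family at a
division point $x_*+d$ to the right of its central interval, with $d\ge4E_n^{-1/2}$. Start the $n$th
family there, with lengths $d,d/2,d,2d,\ldots$ for $k=0,1,2,3,\ldots$. This preserves b), d), and
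\eqref{key}, so Step 3 applies as it stands.

Half-line problems need no separate construction. Suppose that ($\Sigma_{\rm ess}$) holds on
$(0,\infty)$ with a Dirichlet condition at the origin, let $-E_n$ now denote the half-line
eigenvalues, and extend $V$ by zero. Imposing a Dirichlet condition at $0$ changes the resolvent of
each whole-line operator by rank one. Hence these operators also satisfy ($\Sigma_{\rm ess}$), and
their eigenvalues $-\widetilde E_n$ obey $\widetilde E_{n+2}\le E_n$. Now apply Theorem~\ref{TWQ} and
restrict to $(0,\infty)$. At most one interval is shortened, c) remains valid, and
$\ell_{n+2}\ge4E_n^{-1/2}$. In particular, $\sum E_n^p<\infty$ with $p>0$ still implies that
$\sum|J|^{-2p}<\infty$. This is the input for \cite[Sect.~5]{DR}.

\section{Potentials of One Sign}
In \cite[Sect.~6]{DR}, the inductive construction is run a second time for $V\le0$. Here the
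intervals of Section~2 can be used directly. Assume ($\Sigma_{\rm ess}$) on $\R$, and let $V\le0$.
Inserting the function $\psi$ from the proof of Lemma~\ref{Losc} into \eqref{form}, with $s=r(t)$,
gives $\int_{B(t)}|V|\le12/r(t)$. In the notation of Step 3, $J$ is covered by $B(t_1)$, $B(t_3)$,
and $B(t_5)$. So \eqref{key} shows that $\int_J|V|\le108/|J|$. For $0<p\le1/2$, H\"older's inequality
and \eqref{sum} now give, as in \cite{DR},
\[
\int_{\R}|V|^{p+1/2}\le\sum_J\left(\int_J|V|\right)^{p+1/2}|J|^{1/2-p}
\le108^{p+1/2}\,C_p\sum_nE_n^p .
\]
These are the inverse Lieb--Thirring inequalities on the whole line.

\begin{thebibliography}{99}

\bibitem{DK} D.\ Damanik and R.\ Killip, Half-line Schr\"odinger operators with no bound states,
\textit{Acta Math.} \textbf{193} (2004), 31--72.

\bibitem{DR} D.\ Damanik and C.\ Remling, Schr\"odinger operators with many bound states,
\textit{Duke Math.\ J.} \textbf{136} (2007), 51--80. Numbering as in arXiv:math-ph/0412091.

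\bibitem{FNR} R.\ Fulsche, M.\ Nursultanov, and G.\ Rozenblum, Negative eigenvalue estimates for the
1D Schr\"odinger operator with measure-potential, arXiv:2408.05980.

\bibitem{HM} R.\ O.\ Hryniv and Ya.\ V.\ Mykytyuk, 1-D Schr\"odinger operators with periodic singular
potentials, \textit{Methods Funct.\ Anal.\ Topology} \textbf{7} (2001), no.~4, 31--42.

\bibitem{MV1} V.\ G.\ Maz'ya and I.\ E.\ Verbitsky, The Schr\"odinger operator on the energy space:
boundedness and compactness criteria, \textit{Acta Math.} \textbf{188} (2002), 263--302.

\bibitem{MV2} V.\ G.\ Maz'ya and I.\ E.\ Verbitsky, Infinitesimal form boundedness and Trudinger's
subordination for the Schr\"odinger operator, \textit{Invent.\ Math.} \textbf{162} (2005), 81--136.

\bibitem{NR} M.\ Nursultanov and G.\ Rozenblum, Negative eigenvalue estimates for polyharmonic
Schr\"odinger operators with measure-potentials: the subcritical case, arXiv:2607.20098.

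\bibitem{Ot} M.\ Otelbaev, Bounds for eigenvalues of singular differential operators,
\textit{Math.\ Notes} \textbf{20} (1976), 1038--1042.

\bibitem{RS} M.\ Reed and B.\ Simon, \textit{Methods of Modern Mathematical Physics, IV. Analysis of
Operators}, Academic Press, New York, 1978.

\bibitem{Saf} O.\ Safronov, The rate of accumulation of negative eigenvalues to zero and the
absolutely continuous spectrum, arXiv:2208.09039.

\bibitem{Sh} Z.\ Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials,
\textit{Ann.\ Inst.\ Fourier (Grenoble)} \textbf{45} (1995), 513--546.

\end{thebibliography}

\end{document}
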